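# A short proof of the linearization theorem for incompatible elasticity in curved ambient spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupferman and Maor derived linear elasticity as the Γ-limit of weakly incompatible elasticity in a Riemannian ambient space. They also proved the associated compactness result and compared the minimal limit energy with the $H^{-2}$ norm of the linearized curvature. We give a short proof of all three statements. It includes elementary proofs of the two Riemannian results that the original argument imports: the $L^2$ rigidity estimate for self-maps of a closed manifold, and the Saint-Venant estimate.

## 1. Introduction

### 1.1 The theorem

Let $(S,s)$ be a complete, connected, oriented $d$-dimensional Riemannian manifold, isometrically embedded as a closed subset of $\mathbb R^m$. Such an embedding always exists (Nash; see [Mu] for noncompact $S$). For $\mathbb R^d$ and the sphere we use the standard one. Let $M\subset S$ be open and relatively compact, with Lipschitz (possibly empty) boundary, and let $\iota$ be its inclusion. We write $\|\cdot\|$ and $\|\cdot\|_r$ for the $L^2$ and $H^r$ norms, with $H^{-k}=(H^k_0)^*$.

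Let $\varepsilon\to0$ along a sequence, and let $g_\varepsilon$ be metrics on $M$ with
$$g_\varepsilon\to s\ \text{ uniformly},\qquad h_\varepsilon:=(g_\varepsilon-s)/\varepsilon\to h\ \text{ in }L^2 .$$
For $f\in H^1(M;S)$, let $\rho_g(f)(x)$ be the distance of $df_x$ from the orientation-preserving linear isometries $(T_xM,g)\to(T_{f(x)}S,s)$. For an $H^1$ vector field $u$, let $Lu=\mathcal L_us$. Set
$$E_\varepsilon(f)=\frac1{\varepsilon^2}\int_M\rho_{g_\varepsilon}(f)^2\,d\mathrm{vol}_{g_\varepsilon},\qquad E_0(u)=\frac14\|Lu-h\|^2,\qquad e(f)=\|\rho_s(f)\| .$$

We use the notion of convergence of [KM] unchanged. Thus $f_\varepsilon\to(\Psi,J)$ means that there are maps $\hat f_\varepsilon:M\to S$ and isometries $\Psi_\varepsilon\to\Psi$ of $S$ such that:

- **(a)** $\hat f_\varepsilon$ is bounded in $W^{1,\infty}$, and $\mathrm{vol}\{\hat f_\varepsilon\ne f_\varepsilon\}+\|\hat f_\varepsilon-f_\varepsilon\|_1^2=O(\varepsilon^2)$;
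- **(b)** $\|\hat f_\varepsilon-\Psi_\varepsilon\|=O(\varepsilon)$;
- **(c)** $J_\varepsilon:=\varepsilon^{-1}\big(d\Psi_\varepsilon^{-1}\,\Pi_{\hat f_\varepsilon}^{\Psi_\varepsilon}\,d\hat f_\varepsilon-I\big)\rightharpoonup J$ in $L^2$.

Here $\Pi_y^x$ is parallel transport along the shortest geodesic from $y$ to $x$. It is defined for small $\varepsilon$, because (a) and (b) force $\hat f_\varepsilon-\Psi_\varepsilon\to0$ uniformly.

Call $(M,S)$ *rigid* if there is a constant $C$ such that every $f\in H^1(M;S)$ satisfies $\|f-\Psi\|_1\le Ce(f)$ for some isometry $\Psi$ of $S$.

Let $h^\perp$ be the component of $h$ that is $L^2$-orthogonal to the range of $L$. Let $\mathcal R_g=(R_{ij}{}^{kl})$ be the curvature tensor of $g$ with two indices raised, and let $\dot{\mathcal R}_s\sigma=\frac d{dt}\big|_{t=0}\mathcal R_{s+t\sigma}$. Remark 6 covers the index placement $R_i{}^j{}_k{}^l$ written in [KM].

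**Theorem 1** (Kupferman–Maor [KM, Theorem 1.1]).

1. **Γ-convergence.** If $f_\varepsilon\to(\Psi,J)$, then $J=\nabla u$ for an $H^1$ vector field $u$, and $\liminf E_\varepsilon(f_\varepsilon)\ge E_0(u)$. For every $H^1$ vector field $u$ and orientation-preserving isometry $\Psi$, there are $f_\varepsilon\to(\Psi,\nabla u)$ with $E_\varepsilon(f_\varepsilon)\to E_0(u)$.
2. **Compactness.** If $(M,S)$ is rigid and $E_\varepsilon(f_\varepsilon)+\|f_\varepsilon\|$ is bounded, then a subsequence converges to some $(\Psi,\nabla u)$. The pair $(M,S)$ is rigid if $M=S$ is closed. It is also rigid if $M$ is connected and $S$ is Euclidean space or a round sphere.
3. **Energy and curvature.** We have
$$\min E_0=\tfrac14\|h^\perp\|^2\ge c\,\|\dot{\mathcal R}_sh^\perp\|_{-2}^2 .$$
If $M$ is simply connected and $s$ is sufficiently close in $C^2(\overline M)$ to a given smooth metric $s_0$ of constant curvature $K\in\mathbb R$, then also $\min E_0\le C\|\dot{\mathcal R}_sh^\perp\|_{-2}^2$. The constants $c,C>0$ do not depend on $h$.

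We have made explicit three necessary conventions that are tacit in [KM]: the orientation of $\Psi$, the connectedness of $M$ in the examples, and the bound on $\|f_\varepsilon\|$. This bound is automatic for closed $S$, and it follows from rigidity whenever the isometry group is compact. In $\mathbb R^d$ it is arranged by translations, and it excludes sequences such as $f_\varepsilon(x)=x+a/\varepsilon$.

### 1.2 Previous work and what is new

The Euclidean, compatible prototype of parts 1 and 2 is due to Dal Maso, Negri and Percivale [DNP]. It rests on the rigidity estimate of Friesecke, James and Müller [FJM]. To our knowledge, the only proof of Theorem 1 is that of [KM]. It takes the case $M=S$ of part 2 from Conti, Dolzmann and Müller [CDM1], and the estimate behind part 3 from Kupferman and Leder [KL1, KL2]. For Euclidean Lipschitz domains, that estimate is also known from the elasticity complex [AH, ČH]. Recently, [CDM2] approximated almost isometric maps between manifolds using harmonic maps and singular integrals, and rederived the Euclidean linearization from this.

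The contribution of this paper is a simpler proof. The changes are as follows.

| Step | Existing proof | This proof |
|---|---|---|
| Limit displacement and Γ-limit | Charts, holonomy estimates, comparison of two parallel transports, gluing by the exponential map [KM] | Subtraction in $\mathbb R^m$ and the exact identity (2) |
| Rigidity for $M=S$ | Riemannian Piola identity, harmonic map heat flow, $C^{1,\alpha}$ estimates, Korn's inequality [CDM1] | The degree formula and one integration by parts |
| Saint-Venant estimate | Pseudodifferential boundary value problems [KL2] and an elliptic theory of double forms [KL1] | The convolution identity (8) and a flat connection |

The last argument applies directly to Lipschitz boundaries, whereas [KL1, KL2] work with smooth ones. It also needs neither $K\ge0$ nor compact support of $s-s_0$, both of which are assumed in [KM]. The rigidity theorem of [CDM1] holds for all exponents $1<p<\infty$. We reprove only the case $p=2$, which is the one in Theorem 1.

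### 1.3 Quoted results

We use no result of [KM], [CDM1], [CDM2], [KL1] or [KL2]. Besides textbook analysis and geometry, we use the following classical facts. In them, $\Omega$ is a bounded connected Euclidean Lipschitz domain.

- **(T) Lipschitz truncation** [FJM, Proposition A.1]. For $f\in H^1(\Omega;\mathbb R^m)$ and $\lambda>0$, there is a Lipschitz map $F$ with $|dF|\le C\lambda$ and $|\{F\ne f\}|\le C\lambda^{-2}\int_{\{|df|>\lambda\}}|df|^2$.
- **(R) Euclidean rigidity** [FJM, Theorem 3.1]. For $\Omega\subset\mathbb R^n$ and $F\in H^1(\Omega;\mathbb R^n)$, there is $Q\in SO(n)$ with $\|dF-Q\|\le C\|\mathrm{dist}(dF,SO(n))\|$. As in [KM], this is used for the Euclidean and spherical examples. We use it nowhere else.
- **(L) Lions' lemma** [ACM]. A distribution on $\Omega$ whose gradient is in $H^{-1}$ belongs to $L^2$. Its standard corollary is Korn's inequality $\|u\|_1\le C(\|Lu\|+\|u\|)$. Both transfer to $M$ by charts, since $(Lu)_{jl}=\partial_ju_l+\partial_lu_j-2\Gamma_{jl}^ku_k$.
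- **(I)** A surjective 1-Lipschitz self-map of a compact metric space preserves distances [BBI, Theorem 1.6.15]. On a Riemannian manifold it is therefore a smooth isometry, by the Myers–Steenrod theorem.

## 2. Γ-convergence

Let $P_x$ and $N_x=I-P_x$ be the orthogonal projections of $\mathbb R^m$ onto $T_xS$ and onto its normal space. Let $\pi$ be the nearest-point projection onto $S$. It is smooth near $S$, and $D\pi(x)=P_x$ for $x\in S$.

On a compact subset of $S$, intrinsic and Euclidean distances are comparable. For $x,y$ in such a set and $w\in T_yS$,
$$|N_x(y-x)|\le C|x-y|^2,\qquad |N_xw|\le C|x-y||w|,\qquad |\Pi_y^xw-P_xw|\le C|x-y|^2|w|, \tag{1}$$
the last for $y$ near $x$. Indeed, let $\gamma$ be a shortest unit-speed geodesic from $y$ to $x$, so that $|P_{\gamma(t)}-P_x|\le C|x-y|$. On $T_{\gamma(t)}S$ we have $N_x=P_{\gamma(t)}-P_x$. Applying this to $\dot\gamma$ and integrating gives the first bound, and applying it to $w$ gives the second. If $w(t)$ is parallel along $\gamma$, then $\dot w(t)$ is normal at $\gamma(t)$ and $|\dot w|\le C|w|$. Hence $|P_x\dot w|\le C|x-y||w|$, and integration gives the third bound.

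For any $v\in H^1(M;\mathbb R^m)$, put
$$\nabla v=P\,dv,\qquad Lv(X,Y)=\langle dv(X),Y\rangle+\langle X,dv(Y)\rangle .$$
For tangent $v$, these are the covariant derivative and $\mathcal L_vs$.

**Lemma 2.** Let $F_\varepsilon=\iota+\varepsilon v_\varepsilon:M\to S$ be uniformly bounded, with $v_\varepsilon\rightharpoonup u$ in $H^1(M;\mathbb R^m)$. Then $u$ is tangent, and the following hold.

(i) If $f_\varepsilon\in H^1(M;S)$ and $\mathrm{vol}\{f_\varepsilon^*s\ne F_\varepsilon^*s\}\to0$, then $\liminf E_\varepsilon(f_\varepsilon)\ge E_0(u)$.

(ii) If $v_\varepsilon\to u$ strongly in $H^1$ and $|dv_\varepsilon|\le2\varepsilon^{-1/4}$, then $E_\varepsilon(F_\varepsilon)\to E_0(u)$.

*Proof.* By (1), $|Nv_\varepsilon|\le C\varepsilon|v_\varepsilon|^2\to0$ in $L^1$, so $u$ is tangent. Since $S$ is isometrically embedded,
$$\frac{F_\varepsilon^*s-g_\varepsilon}{\varepsilon}=Lv_\varepsilon-h_\varepsilon+\varepsilon\,dv_\varepsilon^Tdv_\varepsilon . \tag{2}$$

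(i) We use the customary cut-off [FJM, DNP]. Let
$$G_\varepsilon=\{|dv_\varepsilon|\le2\varepsilon^{-1/4}\}\cap\{f_\varepsilon^*s=F_\varepsilon^*s\}.$$
By Chebyshev's inequality, $\mathrm{vol}(M\setminus G_\varepsilon)\to0$. On $G_\varepsilon$ the last term of (2) is $O(\varepsilon^{1/2})$. Hence (2), multiplied by $1_{G_\varepsilon}$, converges weakly in $L^2$ to $Lu-h$.

On $G_\varepsilon$, the singular values $\lambda_i$ of $df_\varepsilon$ with respect to $g_\varepsilon$ tend to $1$ uniformly. Therefore, on $G_\varepsilon$,
$$\rho_{g_\varepsilon}(f_\varepsilon)^2\ \ge\ \sum_i(\lambda_i-1)^2=\sum_i\frac{(\lambda_i^2-1)^2}{(\lambda_i+1)^2}=\big(\tfrac14+o(1)\big)\,|F_\varepsilon^*s-g_\varepsilon|^2, \tag{3}$$
with equality where $df_\varepsilon$ preserves orientation. The volume forms converge uniformly, so (i) follows from weak lower semicontinuity of the norm.

(ii) Take $f_\varepsilon=F_\varepsilon$. Then $G_\varepsilon=M$, and (2) converges strongly. Also $F_\varepsilon\to\iota$ in $W^{1,\infty}$, so (3) is an equality for small $\varepsilon$. ∎

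**Proof of Theorem 1(1).** Let $f_\varepsilon\to(\Psi,J)$, and define $v_\varepsilon$ by
$$F_\varepsilon:=\Psi_\varepsilon^{-1}\circ\hat f_\varepsilon=\iota+\varepsilon v_\varepsilon .$$
By (a) and (b), $F_\varepsilon$ is bounded in $W^{1,\infty}$, $v_\varepsilon$ is bounded in $L^2$, and $\varepsilon v_\varepsilon\to0$ uniformly. Isometries commute with parallel transport, so $J_\varepsilon=\varepsilon^{-1}(\Pi_{F_\varepsilon}^\iota dF_\varepsilon-I)$. Applying (1) with $w=dF_\varepsilon(X)$ gives
$$|N\,dv_\varepsilon|\le C|v_\varepsilon|,\qquad |J_\varepsilon-P\,dv_\varepsilon|\le C\,|\varepsilon v_\varepsilon|\,|v_\varepsilon|\to0\ \text{ in }L^2. \tag{4}$$
Thus $v_\varepsilon$ is bounded in $H^1$. Pass to a subsequence that realizes $\liminf E_\varepsilon(f_\varepsilon)$ and along which $v_\varepsilon\rightharpoonup u$. By Lemma 2, $u$ is tangent, and by (4), $J=\nabla u$. In particular, $E_0(u)$ depends only on $J$. Finally, $f_\varepsilon^*s=F_\varepsilon^*s$ almost everywhere on $\{f_\varepsilon=\hat f_\varepsilon\}$, so Lemma 2(i) gives the lower bound.

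Conversely, let $u$ and $\Psi$ be given. Choose smooth vector fields $u_\varepsilon$ on $\overline M$ converging to $u$ in $H^1$ so slowly that $\|u_\varepsilon\|_{C^1}\le\varepsilon^{-1/4}$. Put $F_\varepsilon=\pi\circ(\iota+\varepsilon u_\varepsilon)=\iota+\varepsilon v_\varepsilon$. By Taylor's formula,
$$v_\varepsilon-u_\varepsilon=\varepsilon\int_0^1(1-t)\,D^2\pi(\iota+t\varepsilon u_\varepsilon)[u_\varepsilon,u_\varepsilon]\,dt=O(\varepsilon^{1/2})\quad\text{in }C^1 .$$
Take $f_\varepsilon=\hat f_\varepsilon=\Psi\circ F_\varepsilon$ and $\Psi_\varepsilon=\Psi$. Then (a) and (b) hold, and (4) gives $J_\varepsilon\to\nabla u$. By Lemma 2(ii), $E_\varepsilon(f_\varepsilon)=E_\varepsilon(F_\varepsilon)\to E_0(u)$. ∎

## 3. Compactness and rigidity

Condition (a) calls for the manifold-valued form of (T), which is due to [KMS]. We include its proof.

**Lemma 3.** Let $f_n\in H^1(M;S)$ be bounded in $L^2$, with $e(f_n)\to0$. For large $n$ there are maps $\hat f_n:M\to S$, bounded in $W^{1,\infty}$, such that
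$$\mathrm{vol}\{\hat f_n\ne f_n\}+\|\hat f_n-f_n\|_1^2+e(\hat f_n)^2\le Ce(f_n)^2 .$$

*Proof.* We have $|df_n|\le\sqrt d+\rho_s(f_n)$, so $|df_n|\le2\rho_s(f_n)$ wherever $|df_n|\ge 2\sqrt d$. Apply (T), with a large fixed $\lambda$, in finitely many Lipschitz coordinate patches. The resulting maps are uniformly Lipschitz. They are also uniformly bounded, because each agrees with $f_n$ on most of its patch. A partition of unity glues them into maps $F_n:M\to\mathbb R^m$ that are bounded in $W^{1,\infty}$ and equal $f_n$ outside a set $B_n$ of volume at most $Ce(f_n)^2$.

The functions $\mathrm{dist}(F_n,S)$ are uniformly Lipschitz and vanish outside $B_n$, so they tend to $0$ uniformly. Put $\hat f_n=\pi\circ F_n$. Outside $B_n$ we have $d\hat f_n=df_n$ almost everywhere. On $B_n$ we have $|d\hat f_n-df_n|+\rho_s(\hat f_n)\le C+\rho_s(f_n)$. This gives the bounds on $\|d\hat f_n-df_n\|$ and $e(\hat f_n)$. Poincaré's inequality then bounds $\|\hat f_n-f_n\|$, since $\hat f_n-f_n$ vanishes on most of each component of $M$. ∎

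The next three subsections prove Theorem 1(2).

### 3.1 Rigidity implies compactness

View $g_\varepsilon$ as an $s$-symmetric endomorphism. If $Q$ is a linear isometry for $g_\varepsilon$, then $Qg_\varepsilon^{-1/2}$ is one for $s$. Hence $\rho_s(f)\le C(\rho_{g_\varepsilon}(f)+|g_\varepsilon-s|)$, and so $e(f_\varepsilon)=O(\varepsilon)$.

Lemma 3 and rigidity give maps $\hat f_\varepsilon$ satisfying (a) and isometries $\Psi_\varepsilon$ with $\|\hat f_\varepsilon-\Psi_\varepsilon\|_1=O(\varepsilon)$. The $\Psi_\varepsilon$ are bounded on $M$, so by Arzelà–Ascoli a subsequence converges to an isometry $\Psi$. By (1),
$$\varepsilon|J_\varepsilon|=\big|\Pi_{\hat f_\varepsilon}^{\Psi_\varepsilon}d\hat f_\varepsilon-d\Psi_\varepsilon\big|\le|d\hat f_\varepsilon-d\Psi_\varepsilon|+C|\hat f_\varepsilon-\Psi_\varepsilon| .$$
Thus $J_\varepsilon$ is bounded in $L^2$, and a further subsequence converges weakly. By part 1, its limit has the form $\nabla u$. ∎

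### 3.2 Closed manifolds are rigid

The key is Step 2, a nonlinear version of the null-Lagrangian proof of Korn's first inequality. For spheres, related uses of the Dirichlet energy and the degree appear in [LZ, HZ]. Linearizing at an isometry modulo Killing fields is standard, and is also done in [CDM1].

Let $M=S$ be closed. Let $\mathcal I$ be its compact group of orientation-preserving isometries, and put $\delta(f)=\min_{\Psi\in\mathcal I}\|f-\Psi\|_1$.

Suppose that $\delta(f_n)>n\,e(f_n)$ for a sequence $f_n$. Since $\delta(f)\le C(1+e(f))$, we have $e(f_n)\to0$. The truncations from Lemma 3 satisfy $\delta(\hat f_n)\ge(1-C/n)\delta(f_n)$ and $e(\hat f_n)\le Ce(f_n)$. We may therefore assume that the $f_n$ are uniformly Lipschitz, converge uniformly to a map $f$, and satisfy
$$\delta(f_n)>0,\qquad e(f_n)/\delta(f_n)\to0 .$$

**Step 1: $f\in\mathcal I$.** By the degree formula,
$$\deg f_n\cdot\mathrm{vol}(S)=\int_S\det df_n=\mathrm{vol}(S)+O(e(f_n)).$$
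So $\deg f_n=1$ for large $n$. Hence $f$ has degree $1$ and is onto.

The function $A\mapsto(|A|_{\rm op}-1)_+^2$ is convex on $\mathrm{Hom}(T_xS,\mathbb R^m)$, and at $A=df_n$ it is at most $\rho_s(f_n)^2$. By weak lower semicontinuity, $|df|_{\rm op}\le1$ almost everywhere. So $f$ is 1-Lipschitz for the intrinsic distance, and (I) gives $f\in\mathcal I$.

Let $\Psi_n\in\mathcal I$ be nearest to $f_n$ in $L^2$. Replacing $f_n$ by $f_n\circ\Psi_n^{-1}$ does not change $e$, $\delta$, the degree or the Lipschitz constant, and it makes $\iota$ a nearest isometry. Thus we may write
$$f_n=\iota+\varepsilon_nv_n,\qquad\|v_n\|=1,\qquad0<\varepsilon_n\to0 .$$
If $\phi_t$ is the flow of a Killing field, then $\|f_n-\phi_t\|^2$ is minimal at $t=0$. So $v_n$ is $L^2$-orthogonal to every Killing field.

**Step 2: a gradient bound.** Consider the polynomial
$$\Phi(A)=|A|^2-d-2(\det A-1).$$
It vanishes on $SO(d)$, and so does its gradient $2A-2\,\mathrm{cof}A$. Hence $|\Phi(A)|\le C\,\mathrm{dist}^2(A,SO(d))$ on bounded sets. Evaluate $\Phi$ at $df_n$, in oriented orthonormal bases, and integrate. The term $\det df_n-1$ integrates to zero because $\deg f_n=1$. Integrating by parts, we get
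$$Ce(f_n)^2\ge\int_S\big(|df_n|^2-|d\iota|^2\big)=\varepsilon_n^2\|dv_n\|^2-2\varepsilon_n\int_S\langle\Delta\iota,v_n\rangle .$$
The mean curvature vector $\Delta\iota$ is normal, so $|\langle\Delta\iota,v_n\rangle|\le C\varepsilon_n|v_n|^2$ by (1). Therefore
$$\|v_n\|_1\le C\big(1+e(f_n)/\varepsilon_n\big). \tag{5}$$

**Step 3: contradiction.** Since $\delta(f_n)\le\varepsilon_n\|v_n\|_1$, we have $e(f_n)/\varepsilon_n=o(\|v_n\|_1)$. By (5), $v_n$ is bounded in $H^1$, and hence $e(f_n)/\varepsilon_n\to0$. A subsequence of $v_n$ converges weakly in $H^1$ and strongly in $L^2$ to some $u$. Then $\|u\|=1$, and $u$ is orthogonal to all Killing fields.

Lemma 2(i), with $g_\varepsilon=s$ and $h=0$, shows that $u$ is tangent and $Lu=0$. Taking the trace and the divergence of this equation gives $\nabla^*\nabla u=\mathrm{Ric}(u)$, so $u$ is smooth. Thus $u$ is a nonzero Killing field orthogonal to itself, which is absurd. ∎

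### 3.3 Euclidean space and spheres

For $S=\mathbb R^d$, rigidity is (R) combined with Poincaré's inequality.

For the sphere, which we scale to have radius $1$, we use the cone construction of [KM], credited in [CDM1] to Alpern, Kupferman and Maor. On the Lipschitz domain $\Omega=\{rx:x\in M,\ 1<r<2\}$, put $F(rx)=rf(x)$. The differential $dF_{rx}$ sends $x$ to $f(x)$ and equals $df_x$ on $x^\perp$. Hence, for every $Q\in SO(d+1)$,
$$\mathrm{dist}(dF,SO(d+1))\le\rho_s(f),\qquad|dF-Q|^2=|f-Q\iota|^2+|df-Q\,d\iota|^2 .$$
Applying (R) to $F$ gives a rotation $Q$ with $\|f-Q\iota\|_1\le Ce(f)$. ∎

## 4. Minimal energy and curvature

By Korn's inequality and Rellich's theorem, $L:H^1\to L^2$ has closed range. So $\min E_0=\frac14\|h^\perp\|^2$.

Let $W$ be the constant-coefficient Saint-Venant operator,
$$(W\sigma)_{ijkl}=\partial_i\partial_k\sigma_{jl}+\partial_j\partial_l\sigma_{ik}-\partial_i\partial_l\sigma_{jk}-\partial_j\partial_k\sigma_{il}.$$
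In any chart, the curvature tensor $R_{ijkl}$ of a metric $g$ is $\frac12Wg$ plus a smooth function of $g$ and $\partial g$. So, after lowering indices with $s$,
$$\dot{\mathcal R}_s\sigma=\tfrac12W\sigma+\partial_p(a^p\sigma)+b\,\sigma, \tag{6}$$
where the coefficients $a^p$ and $b$ are smooth functions of $s,\partial s,\partial^2s$. Multiplication by a $C^2$ function is bounded on $H^{-2}$. Hence $\dot{\mathcal R}_s:L^2\to H^{-2}$ is bounded, and it depends continuously on $s\in C^2$ in operator norm. Boundedness is the lower bound in Theorem 1(3).

For the upper bound, let $L^*\sigma\in(H^1)^*$ be the functional $u\mapsto(\sigma,Lu)_{L^2}$, and denote its norm by $\|L^*\sigma\|_*$. We need two lemmas.

The first uses kernels supported in a cone, a device that goes back to Sobolev and Calderón. See [ČH, IMOT] for related integral formulas. It works for every metric because the principal part of (6) does not depend on $s$.

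**Lemma 4.** For every smooth metric $s$ there is $C$ such that all symmetric tensors $\sigma\in L^2$ satisfy
$$\|\sigma\|\le C\big(\|\dot{\mathcal R}_s\sigma\|_{-2}+\|L^*\sigma\|_*+\|\sigma\|_{-1}\big).$$

*Proof.* It suffices to find a vector field $u$ with
$$\|u\|_1\le C\|\sigma\|,\qquad\|\sigma-Lu\|\le C\big(\|\dot{\mathcal R}_s\sigma\|_{-2}+\|\sigma\|_{-1}\big), \tag{7}$$
because $\|\sigma\|^2\le\|\sigma\|\,\|\sigma-Lu\|+\|L^*\sigma\|_*\|u\|_1$.

Cover $\overline M$ by finitely many charts $U$ in which $M\cap U=G\cap U$, where $G$ is $\mathbb R^d$ or the region above a Lipschitz graph. Fix one such chart. Choose an open cone $\Gamma$ with $G-\Gamma\subset G$, and $\varphi\in C_c^\infty(\Gamma)$ with $\int\varphi=1$. Let $T_j$ be convolution with the integrable kernel
$$k_j(x)=\int_0^1t^{-d-1}x_j\,\varphi(x/t)\,dt,\qquad\text{so that}\qquad\hat k_j(\xi)=\mathrm i\int_0^1(\partial_j\hat\varphi)(t\xi)\,dt .$$
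Then
$$|\hat k_j(\xi)|\le C\int_0^1\frac{dt}{(1+t|\xi|)^2}=\frac C{1+|\xi|},\qquad\sum_j\mathrm i\xi_j\hat k_j=1-\hat\varphi .$$
So $T_j$ maps $H^r(\mathbb R^d)$ to $H^{r+1}(\mathbb R^d)$ for every $r$, and $T:=\sum_j\partial_jT_j=I-\varphi*$. In particular, $I-T^2$ is smoothing.

All the kernels are supported in $\Gamma\cup\{0\}$, so the output of each operator on $G$ depends only on its input on $G$. The same mapping properties therefore hold on the spaces $H^r(G)$ of restrictions to $G$. For negative integers $r$, these are the duals of $H_0^{-r}(G)$.

Let $\chi\in C_c^\infty(U)$ belong to a partition of unity on $\overline M$. Regard $\tau=\chi\sigma$ as a tensor on $G$, and put
$$w_l=TT_i\tau_{il}-\tfrac12\partial_lT_iT_k\tau_{ik},$$
with summation over repeated indices. Then $\|w\|_1\le C\|\sigma\|$ and $\|w\|\le C\|\sigma\|_{-1}$. All the operators commute, so applying $T_iT_k$ to the definition of $W$ gives
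$$T_iT_k(W\tau)_{ijkl}=T^2\tau_{jl}-(\partial_jw_l+\partial_lw_j). \tag{8}$$
By (6), $W\tau-2\chi\dot{\mathcal R}_s\sigma$ is of first order in $\sigma$. Consequently
$$\|\tau_{jl}-\partial_jw_l-\partial_lw_j\|\le C\big(\|W\tau\|_{-2}+\|\tau\|_{-1}\big)\le C\big(\|\dot{\mathcal R}_s\sigma\|_{-2}+\|\sigma\|_{-1}\big).$$

Take $\chi'\in C_c^\infty(U)$ equal to $1$ on $\operatorname{supp}\chi$, and let $u_U$ be the vector field dual to the one-form $\chi'w$. Then
$$(\tau-Lu_U)_{jl}=\chi'\,(\tau_{jl}-\partial_jw_l-\partial_lw_j)+O(|w|).$$
So $u=\sum_Uu_U$ satisfies (7). ∎

The second lemma is Calabi's compatibility theorem [Ca] for $L^2$ tensors. Proving it with a flat connection is a known idea [Ea, CELM]. We obtain the required identity by differentiating a curvature formula.

**Lemma 5.** Let $M$ be simply connected, and let $s$ have constant curvature $K$ on $M$. If $\sigma\in L^2$ is symmetric and $\dot{\mathcal R}_s\sigma=0$, then $\sigma=Lu$ for some $u\in H^1$.

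*Proof.* For a metric $g$, define a connection on $TM\oplus\mathbb R$ by
$$D_X^g(Z,a)=\big(\nabla^g_XZ+aX,\ Xa-Kg(X,Z)\big).$$
Since $\nabla^g$ is metric and torsion-free, the curvature of $D^g$ on $X,Y$ is
$$(Z,a)\mapsto\big(R^g(X,Y)Z-Kg(Y,Z)X+Kg(X,Z)Y,\ 0\big). \tag{9}$$
This is $\mathcal R_g-\mathcal R_s$ with one index lowered by $g$, because $(\mathcal R_s)_{ij}{}^{kl}=K(\delta_j^k\delta_i^l-\delta_i^k\delta_j^l)$. In particular, $D=D^s$ is flat.

For a skew endomorphism $A$ of $TM$ and a vector $u$, let $\{A,u\}$ be the endomorphism
$$(Z,a)\mapsto(AZ+au,\ -K\langle u,Z\rangle).$$
These endomorphisms form a bundle $\mathfrak g$ that is preserved by $\nabla$ and closed under commutators. The vector part of $[\{A,u\},\{A',u'\}]$ is $Au'-A'u$. Since $D_X=\nabla_X+\{0,X\}$, the connection $D$ induces a flat connection on $\mathfrak g$, and
$$\text{the vector part of }D_X\{A,u\}\text{ is }\nabla_Xu-AX. \tag{10}$$

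First let $\sigma$ be any smooth, compactly supported symmetric tensor. Put $g_t=s+t\sigma$ and $Q_t=(I+t\sigma)^{1/2}$, which is an isometry $(TM,g_t)\to(TM,s)$. The connection $Q_t\nabla^{g_t}Q_t^{-1}$ preserves $s$, so it equals $\nabla+A_t$ with $A_t(X)$ skew. Conjugating $D_X^{g_t}$ by $Q_t\oplus1$ therefore gives $\nabla_X+\{A_t(X),Q_tX\}$. The derivative of this family at $t=0$ is the $\mathfrak g$-valued one-form
$$\omega(X)=\{\dot A(X),\tfrac12\sigma X\},$$
where $\dot A$ is a first-order linear differential operator applied to $\sigma$. The derivative of the curvature of the family is $d^D\omega$. By (9) and the flatness of $D$, it follows that $d^D\omega$ is $\dot{\mathcal R}_s\sigma$ with one index lowered. By density, this identity holds in distributions for all $\sigma\in L^2$.

For the given $\sigma$, we thus have $\omega\in H^{-1}$ and $d^D\omega=0$. Since $M$ is simply connected, $\mathfrak g$ has a global $D$-parallel frame. Points of $M$ are joined within $M$ by curves of bounded length, and $D-\nabla$ is bounded. By Gronwall's inequality, the frame and its dual are bounded, and hence so are their first derivatives.

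In this frame, the components of $\omega$ are closed one-forms of class $H^{-1}$. By de Rham's theorem they are differentials of distributions, and by (L) these distributions lie in $L^2$. So $\omega=D\{A,u\}$ with $A,u\in L^2$. By (10), $\nabla u=A+\frac12\sigma$. Hence $u\in H^1$, and $Lu=\sigma$ because $A$ is skew. ∎

**Proof of the upper bound in Theorem 1(3).** Since $L^*h^\perp=0$, it suffices to prove
$$\|\sigma\|\le C\big(\|\dot{\mathcal R}_s\sigma\|_{-2}+\|L^*\sigma\|_*\big)\qquad\text{for all symmetric }\sigma\in L^2. \tag{11}$$
The operator $(\dot{\mathcal R}_s,L^*):L^2\to H^{-2}\times(H^1)^*$ depends continuously on $s\in C^2$ in operator norm, and being bounded below is an open condition. So we may assume $s=s_0$.

If (11) fails, there are $\sigma_n$ with $\|\sigma_n\|=1$, $\dot{\mathcal R}_s\sigma_n\to0$ and $L^*\sigma_n\to0$. By Rellich's theorem, a subsequence converges in $H^{-1}$. By Lemma 4 applied to differences, it converges in $L^2$. The limit $\sigma$ satisfies $\|\sigma\|=1$, $\dot{\mathcal R}_s\sigma=0$ and $L^*\sigma=0$. Lemma 5 gives $\sigma=Lu$, so $\|\sigma\|^2=(L^*\sigma)(u)=0$, a contradiction. This completes the proof of Theorem 1. ∎

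**Remark 6 (index placement).** Part 3 also holds with $\Re_g=(R_i{}^j{}_k{}^l)$ in place of $\mathcal R_g$. Only the coefficient $b$ in (6) changes. So it suffices to check that, in constant curvature, $\dot\Re_s\sigma=0$ implies $\dot{\mathcal R}_s\sigma=0$.

Let $\dot R$ be the variation of $R=(R_{ijkl})$, and let $\sigma_{(p)}$ denote $\sigma$ acting on the $p$-th slot. With all indices lowered,
$$\dot\Re_s\sigma=\dot R-(\sigma_{(2)}+\sigma_{(4)})R,\qquad\dot{\mathcal R}_s\sigma=\dot R-(\sigma_{(3)}+\sigma_{(4)})R .$$
For $R_{ijkl}=K(s_{jk}s_{il}-s_{ik}s_{jl})$, we have $(\sigma_{(1)}+\sigma_{(2)})R=(\sigma_{(3)}+\sigma_{(4)})R$. Hence antisymmetrizing $\dot\Re_s\sigma$ in $ij$ and in $kl$ gives exactly $\dot{\mathcal R}_s\sigma$.
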